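\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\tE}{\mathbf{E}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\tD}{\mathbf{D}}
\newcommand{\wE}{\widetilde{\mathbf{E}}}
\newcommand{\wg}{\widetilde{\mathfrak{g}}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cE}{\mathcal{E}}
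\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{\operatorname{Im}}

\title[Immersibility in $\HP^n$ and the twistor line]
{A short proof of the immersibility theorem\\ for almost CR quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Santi characterizes the almost CR quaternionic manifolds that are locally hypersurfaces of $\HP^n$ by the vanishing of two curvatures, and determines the generalized Spencer groups in which these take their values. We give a short proof of the whole theorem. One Koszul resolution on $\CP^1$ replaces the branching computations and the use of Kostant's theorem.
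\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the main theorem of A.~Santi's paper \cite{Sa2}. The problem solved there is modelled on a classical one. A real hypersurface of $\bC^n$ inherits an almost CR structure, and one asks which abstract structures arise locally in this way. For real-analytic data, formal integrability is the only condition \cite{AH}.

In the quaternionic problem the ambient space is a \emph{quaternionic manifold}: a $4n$-manifold with a $\wG$-structure, $\wG=\GL_n(\bH)\cdot\mathrm{Sp}_1$, which admits a torsion-free connection \cite{Sal}. The flat model is $\HP^n$. The structure inherited by a hypersurface was formalized by Marchiafava, Ornea and Pantilie.

\begin{definition}[\cite{MOP}]
An \emph{almost CR quaternionic structure} (of hypersurface type) on a $(4n-1)$-manifold $M$ consists of a real vector bundle $\cE\to M$ of rank $4n$, a reduction of its structure group to $\wG$, and an injective bundle map $\iota:TM\to\cE$.
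\end{definition}

Such a structure amounts to a $G$-structure $P\to M$, where $G\subset\wG$ is the stabilizer of a real hyperplane $W\subset\bH^n$. Extending work of Guillemin \cite{Gu} and of Rosly and Schwarz \cite{RS}, Santi \cite{Sa1} showed that the obstructions to immersing a $G$-structure in a flat model lie in generalized Spencer groups $H^{p,2}(\wg,W)$. These groups, and the ordinary Spencer groups $H^{p,q}(\wg)$, are recalled in Definition \ref{def:spencer}. The statement below uses the following notation:
\begin{itemize}
\item[--] $\wg=\fgl_n(\bH)\oplus\fsp_1$, $V=\bH^n$ and $W=\bH^{n-1}\oplus\Im\bH$;
\item[--] $\tE=\bC^{2n-2}$ and $\tH=\bC^2$;
\item[--] $\fs=\fsl(\tE)\oplus\fsl(\tH)$ is the complexified Levi factor of $\mathrm{Lie}(G)$;
\item[--] $\Ad\subset\tE\otimes\tE^*$ and $\tD\subset\tE\otimes\Lambda^2\tE^*$ are the trace-free parts.
\end{itemize}

\begin{theorem}[Santi \cite{Sa2}]\label{main}
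Let $P\to M$ be the $G$-structure of an almost CR quaternionic manifold of dimension $4n-1\geq7$.
\begin{enumerate}
\item There is a canonical $G$-equivariant map $\cR^1:P\to H^{0,2}(\wg,W)$. It is zero if $M$ is locally immersible in a quaternionic manifold.
\item When $\cR^1=0$, there is a second canonical $G$-equivariant map $\cR^2:P\to H^{1,2}(\wg,W)$.
\item $M$ is locally immersible in $\HP^n$ if and only if $\cR^1=\cR^2=0$.
\item $H^{2,2}(\wg,W)=0$, and there are natural isomorphisms of $\fs$-modules
\begin{align*}
H^{0,2}(\wg,W)\otimes\bC&\simeq\Lambda^2\tE^*S^2\tH+(\tD+\tE^*)S^3\tH\\
&\qquad+(\Ad+\Lambda^2\tE^*)S^4\tH+\tE^*S^5\tH,\\
H^{1,2}(\wg,W)\otimes\bC&\simeq H^{1,2}(\wg)\otimes\bC.
\end{align*}
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{Sa2}. It builds on the general theory of \cite{Sa1} and on Salamon's calculation of $H^{p,2}(\wg)$. The group $H^{0,2}(\wg,W)$ is found by branching from $\wg$ to $\fs$ and examining seventeen explicit equivariant maps. The other two groups are reached through a long exact sequence and the calculation of $H^{p,3}(\wg)$ by Kostant's theorem, followed by a check on each irreducible summand of $H^{0,2}(\wg,W)$.

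We use none of these ingredients. In matrix form, the Spencer differential contains two instances of the first map in a Koszul resolution on the twistor line $\CP^1$. The kernels and cokernels of these two maps can be read off from the cohomology of line bundles. The cokernels give $H^{0,2}$. The kernels give $H^{1,2}$, and they are the same for $V$ and for $W$. The argument treats all $n\geq2$ at once. Apart from multilinear algebra and the calculus of connections, it needs two textbook facts.
\begin{itemize}
\item[(A)] On $\CP^1$, the sections of $\cO(k)$ are the homogeneous polynomials of degree $k$ (so they vanish if $k<0$). The higher cohomology of $\cO(k)$ vanishes for $k\geq-1$, and $H^1(\cO(-2))\simeq\bC$ \cite[III.5]{Ha}.
\item[(B)] A $1$-form $\varpi$ with values in the Lie algebra of a Lie group $L$ is locally equal to $F^{-1}dF$, for some map $F$ to $L$, if and only if $d\varpi+\frac12[\varpi,\varpi]=0$ \cite[Chapter 3]{Sh}.
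\end{itemize}

Several of the ideas come from earlier work. The bundle on $\CP^1$ that we use, and its splitting type, are in \cite[\S3]{MOP}; see also Quillen \cite{Qu}. The first step of Proposition \ref{normal} is the Bianchi identity argument of \cite[Theorem 4.6]{MOP}. Describing quaternionic tensors on the twistor line goes back to Salamon \cite{Sal} and Baston \cite{Ba}. Taking the cohomology of a Koszul resolution is the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter 5]{We}. The reduction to the Maurer--Cartan equation in \S\ref{geometry} is Cartan's method, as in \cite{Oc,Sa1}. Our contribution is the calculation of the generalized Spencer groups by these means.

The plan is as follows. Section \ref{prelim} sets up the Spencer complex and the Koszul resolution. Section \ref{integrability} proves that $H^{1,1}(\wg,W)$ and $H^{2,2}(\wg,W)$ vanish and deduces parts (1)--(3) of Theorem \ref{main}. Sections \ref{first} and \ref{second} establish the two isomorphisms of part (4).

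\medskip\noindent\textbf{Conventions.} Throughout, $n\geq2$. Manifolds and maps are $C^\infty$, except that bundles on $\CP^1$ and their sections are holomorphic. We often omit the sign $\otimes$ between modules and write $+$ for their direct sum.

\section{Preliminaries on quaternionic geometry and the twistor line}\label{prelim}

\subsection{Adapted frames and the flat model}
The group $\wG$ consists of the maps $v\mapsto BvA^{-1}$ of $V$, with $A\in\bH^\times$ and $B\in\GL_n(\bH)$. The stabilizer $G$ of $W$ acts faithfully on $W$. Indeed, if such a map fixes $W$ pointwise, then $v\mapsto vA$ is $\bH$-linear on $\bH^{n-1}\neq0$, so $A$ is real. The map is then $\bH$-linear, and $W$ spans $V$ over $\bH$.

The frames $u:V\to\cE_x$ of the given $\wG$-reduction are called \emph{admissible}. Those with $u(W)=\iota(T_xM)$ are called \emph{adapted}. As $\wG$ is transitive on real hyperplanes, the adapted frames form a principal $G$-bundle $P$, and restriction to $W$ makes it a $G$-structure on $M$.

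We call $M$ \emph{locally immersible} in a quaternionic $4n$-manifold $\wM$ if, near each point, its structure is induced by an immersion $f$ into $\wM$. This means that some isomorphism $\cE\simeq f^*T\wM$ preserves admissible frames and takes $\iota$ to $df$.

Let $L=\GL_{n+1}(\bH)/\bR^\times$. We write the elements of its Lie algebra $\fl$ as block matrices
\[
\begin{pmatrix}A&\phi\\ v&B\end{pmatrix}\quad\text{modulo real scalars},\qquad A\in\bH,\quad B\in\fgl_n(\bH).
\]
The blocks $v$, $(A,B)$ and $\phi$ define a grading $\fl=\fl^{-1}\oplus\fl^0\oplus\fl^1$ with $\fl^{-1}=V$ and $\fl^0=\wg$. This is the prolongation denoted by $\wg_\infty$ in \cite{Sa2}. The group $L$ acts transitively on $\HP^n$, whose tangent space at $o=[1:0:\dots:0]$ is $V$. The admissible frames of $\HP^n$ are the differentials $g_*:V\to T_{g\cdot o}\HP^n$, $g\in L$.

\subsection{The Spencer complex in matrix form}
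Let $X$ be either $V$ or $W$. Let $\theta:X\to V$ be the inclusion, regarded as an $\fl$-valued $1$-form on $X$. Since $[\theta,\theta]=0$, the operator $\partial=[\theta,\cdot\,]$ is a graded derivation of square zero on $\fl$-valued forms. It commutes with the action of $G$.

\begin{definition}[\cite{Sa1}]\label{def:spencer}
Put $C^{p,q}(X)=\fl^{p-1}\otimes\Lambda^qX^*$, so that $\partial$ maps $C^{p,q}(X)$ to $C^{p-1,q+1}(X)$. The cohomology at $C^{p,q}(X)$ is denoted by $H^{p,q}(\wg,X)$. The ordinary Spencer groups are $H^{p,q}(\wg)=H^{p,q}(\wg,V)$.
\end{definition}

Cohomology commutes with complexification, so \emph{we complexify all spaces from now on, except in \S\ref{geometry}}. Under $\bH\otimes\bC=\End\tH$, the imaginary quaternions span $\fsl(\tH)$. Hence, with $\wE=\tE\oplus\tH$,
\[
\fl=\fgl(\tH\oplus\wE)/\bC,\qquad V=\Hom(\tH,\wE),\qquad W=\Hom(\tH,\tE)\oplus\fsl(\tH).
\]
The algebra $\fs$ acts in the natural way, with $\fsl(\tH)$ acting on both copies of $\tH$. On $q$-forms $\phi\in C^{2,q}(X)$ and $(A,B)\in C^{1,q}(X)$, matrix multiplication gives
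\begin{equation}\label{partial}
\begin{aligned}
\partial\phi&=\bigl(-(-1)^q\phi\wedge\theta,\ \theta\wedge\phi\bigr),\\
\partial(A,B)&=\theta\wedge A-(-1)^qB\wedge\theta.
\end{aligned}
\end{equation}

Let $S^k$ be the space of homogeneous polynomials of degree $k$ in $h\in\tH$. The symplectic form $\det(\cdot,\cdot)$ identifies it with $S^k\tH$. For $q,k\geq1$ define
\[
\mu_{q,k}:\wE^*\otimes\Lambda^{q-1}X^*\otimes S^{k-1}\longrightarrow\Lambda^qX^*\otimes S^k,\qquad b(h)\longmapsto b(h)\wedge\theta h.
\]
These maps occur twice in \eqref{partial}. To see this, attach to $c=(A,B)\in C^{1,q}(X)$ the element
\[
\hat c\in\Lambda^qX^*\otimes S^2,\qquad \hat c(h)=\det(h,Ah).
\]
The map $A\mapsto\det(h,Ah)$ identifies $\End\tH/\bC$ with $S^2$. So $c\mapsto\hat c$ is well defined and onto, and its kernel consists of the cochains $(0,B)$. Identify $C^{2,q-1}(X)$ with the domain of $\mu_{q,2}$ by $\phi\mapsto\det(h,\phi\,\cdot)$, and note that $C^{0,q+1}(X)=\wE\otimes\Lambda^{q+1}X^*\otimes S^1$. For $\phi\in C^{2,q-1}(X)$ and $(0,B)\in C^{1,q}(X)$, formula \eqref{partial} now reads
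\begin{equation}\label{dictionary}
\widehat{\partial\phi}=(-1)^q\mu_{q,2}(\phi),\qquad
\partial(0,B)=(-1)^{q+1}(1_{\wE}\otimes\mu_{q+1,1})(B).
\end{equation}

\subsection{A Koszul resolution}
For $h\neq0$ the evaluation map $X\to\wE$, $v\mapsto vh$, is onto, because $\fsl(\tH)h=\tH$. Its kernels
\[
X_h=\{v\in X: vh=0\}
\]
therefore form a vector bundle $\cX$ on $\CP^1=\mathrm{P}(\tH)$, of rank at least $2n-1\geq3$. We view sections of a bundle twisted by $\cO(k)$ as functions of $h$ homogeneous of degree $k$, and write $\Gamma$ for global sections. Restriction of forms gives maps
\[
r:\Lambda^qX^*\otimes S^k\longrightarrow\Gamma(\Lambda^q\cX^*(k)),\qquad r(\alpha)(h)=\alpha(h)|_{X_h}.
\]

\begin{lemma}\label{koszul}
The maps $\mu_{q,k}$ and $r$ have the following properties.
\begin{itemize}
\item[(i)] For $q\in\{1,2\}$ and $k\geq1$, the map $r$ is onto, with kernel $\Im\mu_{q,k}$.
\item[(ii)] $\Ker\mu_{2,1}=0$, $\ \Ker\mu_{2,2}\simeq S^2\wE^*$ and $\ \Ker\mu_{3,1}\simeq S^3\wE^*$.
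\item[(iii)] Restriction of forms maps each of these three kernels for $X=V$ isomorphically onto the corresponding kernel for $X=W$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\cK_j=S^j\wE^*\otimes\Lambda^{q-j}X^*\otimes\cO(k-j)$ and consider the Koszul complex
\begin{equation}\label{resolution}
0\to\cK_q\to\cdots\to\cK_1\to\cK_0\to\Lambda^q\cX^*(k)\to0.
\end{equation}
The map $\cK_j\to\cK_{j-1}$ is $\xi^j\otimes\alpha\mapsto j\,\xi^{j-1}\otimes\alpha\wedge\xi(\theta h)$ for $\xi\in\wE^*$, and the map out of $\cK_0$ is restriction. On global sections, the maps out of $\cK_1$ and $\cK_0$ are $\mu_{q,k}$ and $r$.

The complex is exact on each fibre. Indeed, $\xi\mapsto\xi(\theta h)$ identifies $\wE^*$ with the annihilator of $X_h$, so we may split $X^*\simeq X_h^*\oplus\wE^*$. Up to signs, the fibre of $\cK_\bullet$ is then the part of total degree $q$ in the tensor product of $\Lambda^\bullet X_h^*$ with the polynomial de Rham complex $S^\bullet\wE^*\otimes\Lambda^\bullet\wE^*$. The cohomology of the latter consists of the constants.

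If $q\leq2$ and $k\geq1$, all twists $k-j$ are at least $-1$. By (A) no $\cK_j$ has higher cohomology, so \eqref{resolution} stays exact on global sections. This proves (i) and gives
\[
\Ker\mu_{2,k}\simeq\Gamma(\cK_2)=S^2\wE^*\otimes\Gamma(\cO(k-2)).
\]
If $(q,k)=(3,1)$, the kernel $\cN$ of $\cK_1\to\cK_0$ fits in an exact sequence $0\to\cK_3\to\cK_2\to\cN\to0$. Here $\cK_2$ is a sum of copies of $\cO(-1)$ and has no cohomology at all. Thus
\[
\Ker\mu_{3,1}=\Gamma(\cN)\simeq H^1(\cK_3)=S^3\wE^*\otimes H^1(\cO(-2)).
\]
This proves (ii). Finally, restriction from $V$ to $W$ is a morphism between the two complexes \eqref{resolution}, and it is the identity on $\cK_q$. The two displayed isomorphisms are natural with respect to it, which proves (iii).
\end{proof}

We also need the restriction of a coboundary to $X_h$. Each $v\in X_h$ can be written uniquely as
\[
v=\eta_h(v)\det(h,\cdot),\qquad\eta_h(v)\in\wE.
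\]
This defines $\eta\in\wE\otimes\Gamma(\cX^*(-1))$. We apply $r$ to $\wE$-valued forms componentwise.

\begin{lemma}\label{eta}
Let $q\in\{1,2\}$. Then $r(\partial c)=\eta\wedge r(\hat c)$ for all $c\in C^{1,q}(X)$, and the map
\[
\eta\wedge{}:\Gamma(\Lambda^q\cX^*(2))\longrightarrow\wE\otimes\Gamma(\Lambda^{q+1}\cX^*(1))
\]
is injective.
\end{lemma}

\begin{proof}
Let $c=(A,B)$. On $X_h$ we have $\theta h=0$, so \eqref{partial} gives
\[
(\partial c)h=\theta\wedge Ah=\eta_h\wedge\det(h,Ah).
\]
As $\eta_h$ is injective, its components span $X_h^*$. Since $q<3\leq\dim X_h$, a $q$-form on $X_h$ whose product with every $1$-form vanishes is zero.
\end{proof}

\section{Integrability conditions for hypersurfaces}\label{integrability}

In this section we prove parts (1)--(3) of Theorem \ref{main}. They depend only on the vanishing of two cohomology groups, which we establish first.

\subsection{A normal form and two vanishing results}

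\begin{proposition}\label{normal}
For $q\in\{1,2\}$, every class in $H^{1,q}(\wg,X)$ has a representative $(0,B)$ with $B\in\wE\otimes\Ker\mu_{q+1,1}$.
\end{proposition}

\begin{proof}
If $\partial c=0$, then $r(\hat c)=0$ by Lemma \ref{eta}. By Lemma \ref{koszul}(i) and \eqref{dictionary}, $\hat c=\widehat{\partial\phi}$ for some $\phi\in C^{2,q-1}(X)$. So $c-\partial\phi$ is a cocycle of the form $(0,B)$, and the second identity of \eqref{dictionary} gives the condition on $B$.
\end{proof}

\begin{proposition}\label{vanishing}
$H^{1,1}(\wg,W)=0$ and $H^{2,2}(\wg,W)=0$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{normal} and $\Ker\mu_{2,1}=0$.

For the second, let $(x_a,y_a)$, $1\leq a\leq2n$, be the rows of $\theta$. On $W$ the only linear relation among these forms is $x_{2n-1}+y_{2n}=0$. Omitting $y_{2n}$ gives a basis of $W^*$ which contains $x_a$ and $y_a$ for $a=1,2,3$.

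Let $\phi\in C^{2,2}(W)$ be a cocycle. The matrix $[\theta,\phi]$ is scalar and trace-free, hence zero, so $\theta\wedge\phi=0$. The two entries $\alpha,\beta$ of any column of $\phi$ therefore satisfy $x_a\wedge\alpha+y_a\wedge\beta=0$, and so
\[
x_a\wedge y_a\wedge\alpha=x_a\wedge y_a\wedge\beta=0.
\]
Thus every monomial occurring in $\alpha$ or $\beta$ contains $x_a$ or $y_a$, for each of $a=1,2,3$. No monomial of degree two does, so $\phi=0$.
\end{proof}

\subsection{The essential curvatures and immersions in $\HP^n$}\label{geometry}
In this subsection all spaces are real. A \emph{connection} is a locally defined $\wG$-connection $\nabla$ on $\cE$. Its torsion $d^\nabla\iota$ and its curvature, read in adapted frames, are $G$-equivariant functions $T$ and $\Omega$ on $P$ with values in $C^{0,2}(W)$ and $C^{1,2}(W)$.

A local section $s$ of $P$ identifies each tangent space with $W$, and so identifies $\fl$-valued forms on $M$ with cochain-valued functions. The form $s^{-1}\circ\iota$ corresponds to $\theta$, and we denote it by the same letter. If $\omega$ is the $\wg$-valued connection form and $d_\omega=d+[\omega,\cdot\,]$, then along $s$
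\[
T=d_\omega\theta=d\theta+\partial\omega,\qquad\Omega=d\omega+\tfrac12[\omega,\omega].
\]
When $T=0$, the Leibniz rule and the two Bianchi identities give
\begin{equation}\label{bianchi}
d_\omega\partial=-\partial d_\omega,\qquad\partial\Omega=0,\qquad d_\omega\Omega=0.
\end{equation}
Note also that a smooth function with values in $\Im\partial$ has a smooth $\partial$-primitive, obtained by applying a fixed linear right inverse of $\partial$.

\begin{proof}[Proof of Theorem \ref{main}(1)--(3)]
(1) Put $\cR^1=[T]$. This map is $G$-equivariant, and it does not depend on the connection because it equals $[d\theta]$ along $s$. It vanishes exactly when $d\theta+\partial\omega=0$ is solvable, that is, when torsion-free connections exist locally. If $M$ is locally immersible in a quaternionic manifold, such connections are obtained by pull-back.

(2) If $\cR^1=0$, choose a torsion-free connection $\omega$ and put $\cR^2=[\Omega]$, which makes sense by \eqref{bianchi}. Since $H^{1,1}(\wg,W)=0$, any other choice is $\omega+\partial\phi$ for an $\fl^1$-valued function $\phi$. Its curvature is
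\[
\Omega+d_\omega\partial\phi+\tfrac12[\partial\phi,\partial\phi]
=\Omega+\partial\bigl(-d_\omega\phi+\tfrac12[\phi,\partial\phi]\bigr).
\]
So the local definitions agree and give a canonical $G$-equivariant map on $P$. The maps $\cR^1$ and $\cR^2$ are the essential $(G,\wG)$-curvatures of \cite{Sa2}.

(3) Let $\omega$ be any connection form, $\psi$ an $\fl^1$-valued $1$-form, and $\varpi=\theta+\omega+\psi$. Sorting terms by their degree in $\fl$ gives
\begin{equation}\label{MC}
d\varpi+\tfrac12[\varpi,\varpi]=T+(\Omega+\partial\psi)+d_\omega\psi.
\end{equation}
Moreover, for any local map $F$ from $M$ to $L$, the map $f=F\cdot o$ to $\HP^n$ satisfies
\begin{equation}\label{df}
df=F_*\circ(F^{-1}dF)_V.
\end{equation}
Here $F_*$ is the admissible frame $F(x)_*$ at $f(x)$, and $(\cdot)_V$ is the component in $\fl^{-1}=V$.

Suppose that $\cR^1=\cR^2=0$. Locally we can choose $\omega$ and $\psi$ with $T=0$ and $\Omega+\partial\psi=0$. By \eqref{bianchi},
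\[
\partial d_\omega\psi=-d_\omega\partial\psi=d_\omega\Omega=0.
\]
As $H^{2,2}(\wg,W)=0$ and $\fl^2=0$, this forces $d_\omega\psi=0$. So \eqref{MC} vanishes, and $\varpi=F^{-1}dF$ locally by (B). By \eqref{df}, $df=F_*\circ s^{-1}\circ\iota$. Hence $f$ is an immersion and $F_*\circ s^{-1}:\cE\to f^*T\HP^n$ is the required isomorphism.

Conversely, let the structure be induced by an immersion $f$ into $\HP^n$. Then $s$ is a field of admissible frames along $f$, and $df=s\circ\theta$. The admissible frames of $\HP^n$ form a homogeneous space of $L$, so locally $s=F_*$ for some $F$. By \eqref{df}, $F^{-1}dF$ has the form $\theta+\omega+\psi$. Now (B) and \eqref{MC} give $T=0$ and $\Omega=-\partial\psi$, so $\cR^1=\cR^2=0$.
\end{proof}

\section{The target of the essential curvature $\cR^1$}\label{first}

Here we obtain the first isomorphism of Theorem \ref{main}(4). We take $X=W$ and write $\cW$ for the bundle $\cX$.

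\begin{theorem}\label{torsion}
There is a natural exact sequence of $\fs$-modules
\[
0\to\Gamma(\cW^*(2))\xrightarrow{\ \eta\wedge\ }\wE\otimes\Gamma(\Lambda^2\cW^*(1))\to H^{0,2}(\wg,W)\to0.
\]
It identifies $H^{0,2}(\wg,W)$ with
\[
\Lambda^2\tE^*S^2+(\tD+\tE^*)S^3+(\Ad+\Lambda^2\tE^*)S^4+\tE^*S^5.
\]
\end{theorem}

\begin{proof}
We have $H^{0,2}(\wg,W)=C^{0,2}(W)/\partial C^{1,1}(W)$. By Lemma \ref{koszul}(i) and \eqref{dictionary}, $r$ maps $C^{0,2}(W)$ onto $\wE\otimes\Gamma(\Lambda^2\cW^*(1))$, and its kernel consists of the coboundaries $\partial(0,B)$. As $c$ runs through $C^{1,1}(W)$, the section $r(\hat c)$ runs through $\Gamma(\cW^*(2))$, again by Lemma \ref{koszul}(i). Lemma \ref{eta} now gives the exact sequence.

For $e\in\tE$ and $h'\in\tH$, the $\End\tH$-block of $(e+h')\det(h,\cdot)\in V_h$ has trace $\det(h,h')$. Hence
\[
W_h=\{(e+zh)\det(h,\cdot): e\in\tE,\ z\in\bC\}.
\]
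This is an equivariant splitting $\cW\simeq\tE\otimes\cO(-1)\oplus\cO(-2)$. By (A),
\[
\Gamma(\cW^*(2))=\tE^*S^3+S^4,\qquad\Gamma(\Lambda^2\cW^*(1))=\Lambda^2\tE^*S^3+\tE^*S^4.
\]
The $\tE$-component of $\eta$ is $(e,z)\mapsto e$. So the $\tE$-component of $\eta\wedge{}$ is the direct sum of the two maps
\begin{align*}
\tE^*S^3&\to(\tE\otimes\Lambda^2\tE^*)S^3,&\alpha&\mapsto1_{\tE}\wedge\alpha,\\
S^4&\to(\tE\otimes\tE^*)S^4,&\beta&\mapsto1_{\tE}\otimes\beta.
\end{align*}
Followed by contraction, they are multiplication by $2n-3$ and $2n-2$. They are therefore isomorphisms onto complements of $\tD S^3$ and $\Ad\,S^4$. It follows that the submodule
\[
\tD S^3+\Ad\,S^4+\tH\otimes(\Lambda^2\tE^*S^3+\tE^*S^4)
\]
is complementary to the image of $\eta\wedge{}$, and so projects isomorphically onto $H^{0,2}(\wg,W)$. It remains to substitute $\tH\otimes S^k\simeq S^{k-1}+S^{k+1}$ for $k=3,4$.
\end{proof}

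\section{The target of the essential curvature $\cR^2$}\label{second}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{weyl}
Restriction of forms from $V$ to $W$ induces an isomorphism $H^{1,2}(\wg)\to H^{1,2}(\wg,W)$. It is defined over $\bR$ and $G$-equivariant, hence $\fs$-equivariant.
\end{theorem}

\begin{proof}
Let $X$ be $V$ or $W$. By \eqref{dictionary}, the cocycles $(0,B)$ in $C^{1,2}(X)$ form the space $\wE\otimes\Ker\mu_{3,1}$, and a coboundary $\partial\phi$ lies in this space exactly when $\phi\in\Ker\mu_{2,2}$. By Proposition \ref{normal} these cocycles represent all classes. Hence
\begin{equation}\label{quotient}
H^{1,2}(\wg,X)=\bigl(\wE\otimes\Ker\mu_{3,1}\bigr)\big/\,\partial\bigl(\Ker\mu_{2,2}\bigr).
\end{equation}
Restriction from $V$ to $W$ commutes with $\partial$, and it is bijective on both kernels by Lemma \ref{koszul}(iii). It is therefore bijective on the quotients. It is real and $G$-equivariant already on cochains.
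\end{proof}

We end with two comments. First, the monomial argument of Proposition \ref{vanishing} applies equally to $1$-forms, so $\partial$ is injective on $C^{2,1}(W)$. By Lemma \ref{koszul}(ii), the group \eqref{quotient} is thus $(\wE\otimes S^3\wE^*)/S^2\wE^*$. This recovers the known description of $H^{1,2}(\wg)$ from \cite{Sal}.

Second, in the cohomological calculations the hypothesis $n\geq2$ enters only as the inequality $2n-1\geq3$. It supplies three independent $1$-forms on $X_h$ in Lemma \ref{eta}, and three rows of $\theta$ with independent entries in Proposition \ref{vanishing}. In particular, dimension seven, where $\tD=0$, needs no separate treatment.

\end{document}
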